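\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\dt}{\otimes^{\mathbf L}}
\newcommand{\uz}{\underline z}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\CI}{\textnormal{CI-dim}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ht}{ht}

\begin{document}

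\title{A criterion for the depth formula over Cohen-Macaulay local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a Cohen-Macaulay local ring $R$, and assume $\Tor_i^R(M,N)=0$ for $1\leq i\leq\depth(R)-\depth(M\otimes_RN)$. Celikbas and Dao proved that, if $M$ has finite complete intersection dimension and the singular locus of $R$ is small, then the depth formula is equivalent to the vanishing of all higher $\Tor$ modules. We prove that over complete intersections both conditions hold automatically, and that over the remaining rings the depth formula can be replaced by a weaker inequality. We also relax the hypothesis on the singular locus to a sharp bound on embedding dimensions. It follows that, over a complete intersection with rational singularities, a tensor product is maximal Cohen-Macaulay if and only if its factors are maximal Cohen-Macaulay and $\Tor$-independent.
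\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring. All modules in this paper, other than local cohomology modules, are finitely generated. Two nonzero $R$-modules $M$ and $N$ satisfy the \emph{depth formula} if
$$\depth(M)+\depth(N)=\depth(R)+\depth(M\otimes_RN),$$
and they are \emph{$\Tor$-independent} if $\Tor_i^R(M,N)=0$ for all $i\geq1$.

$\Tor$-independence implies the depth formula when $M$ has finite projective dimension, by Auslander \cite[1.2]{Au}, and when $R$ is a complete intersection, by Huneke and Wiegand \cite[2.5]{HW}. Araya and Yoshino \cite[2.5]{ArY} and Iyengar \cite[4.3]{I} extended both results to modules $M$ of finite complete intersection dimension. The following partial converse is our starting point. We write $\edim(R)$ for the embedding dimension of $R$ and set $\codim(R)=\edim(R)-\dim(R)$.

\begin{thm}[Celikbas-Dao {\cite[1.2]{CD}}]\label{CD}
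Let $M$ and $N$ be nonzero modules over a Cohen-Macaulay local ring $R$. Assume:
\begin{enumerate}
\item The complete intersection dimension of $M$ is finite.
\item $R_p$ is regular whenever $\Ht(p)\leq\codim(R)$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq\depth(R)-\depth(M\otimes_RN)$.
\end{enumerate}
Then the depth formula for $M$ and $N$ is equivalent to their $\Tor$-independence.
\end{thm}

Theorem \ref{CD} does not say whether its two equivalent conditions can fail. Our aim is to show that, over a complete intersection, they cannot. In Section \ref{Tor} we prove:

\begin{thm}\label{main}
Let $M$ and $N$ be nonzero modules over a Cohen-Macaulay local ring $R$. Assume:
\begin{enumerate}
\item The complete intersection dimension of $M$ is finite.
\item $\codim(R_p)<\dim(R_p)$ whenever $R_p$ is not regular.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq\depth(R)-\depth(M\otimes_RN)$.
\item $R$ is a complete intersection, or
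$$\depth(M)+\depth(N)\geq\depth(R)+\depth(M\otimes_RN)-2.$$
\end{enumerate}
Then $M$ and $N$ are $\Tor$-independent and satisfy the depth formula.
\end{thm}

Since $\codim(R_p)\leq\codim(R)$ for a Cohen-Macaulay ring \cite{Le}, Theorem \ref{main} contains Theorem \ref{CD}. For a complete intersection, in any characteristic, (1) and (4) are automatic, so nothing is assumed about the depths of $M$ and $N$. The strict inequality in (2) cannot be relaxed to $\leq$ (Example \ref{sharp}). We have not been able to decide whether (4) can be omitted for rings that are not complete intersections.

Condition (2) of Theorem \ref{main} allows rings of arbitrarily large codimension that are singular in height two. In particular it holds for complete intersections with rational singularities, and we obtain:

\begin{cor}\label{MCM}
Let $M$ and $N$ be nonzero modules over a complete intersection $R$. Assume one of the following:
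\begin{enumerate}
\item $R$ has an isolated singularity and $\dim(R)>\codim(R)$.
\item $R$ is essentially of finite type over an infinite field, and has rational singularities (in characteristic zero) or is $F$-rational (in prime characteristic).
\end{enumerate}
Then $M\otimes_RN$ is maximal Cohen-Macaulay if and only if $M$ and $N$ are maximal Cohen-Macaulay and $\Tor$-independent.
\end{cor}

Celikbas and Sadeghi \cite[1.2]{CS} conjectured that, over a complete intersection domain with an isolated singularity, a maximal Cohen-Macaulay tensor product has a maximal Cohen-Macaulay factor. For the rings in (1) they proved that if one factor is maximal Cohen-Macaulay, then so is the other \cite[1.4]{CS}. Corollary \ref{MCM} settles their conjecture for these rings.

The main step toward Theorem \ref{main} is the following inequality, which is sharp for all $0\leq t\leq\codim(R)$.

\begin{thm}\label{local}
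Let $M$ and $N$ be modules over a complete intersection $R$ that are not $\Tor$-independent, and let $t\geq0$. Assume $\Tor_i^R(M,N)$ has finite length for all $i\geq1$ and is zero for $1\leq i\leq t$. Then
$$t+\depth(M\otimes_RN)\leq\codim(R).$$
\end{thm}

The inequality $t\leq\codim(R)$ is Murthy's rigidity theorem \cite{Mu}. The use of the depth of $M\otimes_RN$ to force $\Tor$-independence goes back to \cite{Au,Li,HW} in codimension at most one. In higher codimension, the criteria of Huneke, Jorgensen and Wiegand \cite{HJW}, Dao \cite{Da1}, Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW}, and Asgharzadeh, Celikbas and Sadeghi \cite{ACS} also require depth conditions on $M$ and $N$ themselves. The closest to Theorem \ref{local} is \cite[2.1]{CS}. It gives $t+\depth(N)\leq\codim(R)$ provided that $M$ is maximal Cohen-Macaulay on the punctured spectrum and $\depth(M\otimes_RN)\geq\depth(N)$.

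We avoid such conditions by working with the local cohomology of the derived tensor product. In Section \ref{Euler} we extend to this setting the theorem of Serre, Lichtenbaum and Hochster on partial Euler characteristics. Section \ref{Tor} contains the proofs of the results above and two further applications. Corollary \ref{Serre} removes the depth conditions on $M$ and $N$ from \cite[3.14]{CIPW} and \cite[1.3]{ACS}. Corollary \ref{char0} lowers by one the height in Theorem \ref{CD}(2) for complete intersections of codimension at least two that are essentially of finite type over a field of characteristic zero.

\section{On partial Euler characteristics of local cohomology}\label{Euler}

This section concerns modules over power series rings and over hypersurfaces in them. We begin with notation and two lemmas.

For a complex $X$ we set $H^i(X)=H_{-i}(X)$. We write $H^i_\fm(X)$ for local cohomology at the maximal ideal of the local ring at hand, and $\depth(X)=\inf\{i:H^i_\fm(X)\neq0\}$. We use the following form of the Auslander-Buchsbaum formula \cite[Section 2]{I}: if $X$ is a nonzero perfect complex and $N$ is a nonzero module, then $\depth(X\dt N)=\depth(N)-\pd(X)$. Length is denoted by $\ell$, and the zero module has dimension $-\infty$ and depth $\infty$.

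Let $\uz=z_1,\dots,z_m$ be elements of the maximal ideal of a local ring, and let $H_i(\uz;L)$ be the Koszul homology of a module $L$. Whenever the lengths are finite, we set
$$\chi(\uz;L)=\sum_{i\geq0}(-1)^i\ell(H_i(\uz;L))\quad\text{and}\quad\chi_1(\uz;L)=\sum_{i\geq1}(-1)^{i-1}\ell(H_i(\uz;L)).$$
If $L/\uz L$ has finite length, then $\chi(\uz;L)\geq0$, with equality if and only if $\dim(L)<m$ \cite[Chapter IV]{Se}. The first lemma is due to Serre \cite{Se} and Lichtenbaum \cite{Li}. We include a proof because we need it when $L/\uz L$ has infinite length.

\begin{lem}\label{Koszul}
Assume $H_i(\uz;L)$ has finite length for all $i\geq1$. Then $\chi_1(\uz;L)\geq0$. If equality holds, then $H_i(\uz;L)=0$ for all $i\geq1$, and hence $\depth(L)\geq m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Set $\uz'=z_2,\dots,z_m$, $U=(0:_Lz_1)$ and $\overline L=L/z_1L$. If $q$ is a nonmaximal prime containing $\uz$, then $H_1(\uz;L_q)=0$, so either $L_q=0$ or $\uz$ is $L_q$-regular. Therefore $H_i(\uz';U)$ has finite length for $i\geq0$, and $H_i(\uz';\overline L)$ has finite length for $i\geq1$. The exact sequence
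$$\cdots\to H_{i-1}(\uz';U)\to H_i(\uz;L)\to H_i(\uz';\overline L)\to H_{i-2}(\uz';U)\to\cdots$$
gives $\chi_1(\uz;L)=\chi(\uz';U)+\chi_1(\uz';\overline L)$, and both summands are nonnegative.

Suppose both are zero. Then $\dim(U)<m-1$, while $H_i(\uz';\overline L)=0$ for $i\geq1$ and $\depth(\overline L)\geq m-1$. Let $W$ be the submodule of elements of $L$ killed by a power of $z_1$. It has the same support as $U$, and $W/z_1W$ embeds in $\overline L$. Every nonzero submodule of $\overline L$ has dimension at least $m-1$, so $W=z_1W$. Hence $W=U=0$, and the exact sequence finishes the proof.
\end{proof}

For the rest of this section $Q=V[[x_1,\dots,x_m]]$, where $V$ is a field or a complete discrete valuation ring, and $d=\dim(Q)$. We recall Serre's reduction to the diagonal \cite[Chapter V]{Se}. The ring $S=V[[x_1,\dots,x_m,y_1,\dots,y_m]]$ is regular of dimension $d+m$. There are two flat $V$-algebra maps $Q\to S$, given by $x_i\mapsto x_i$ and by $x_i\mapsto y_i$. For $Q$-modules $M$ and $N$, let $M'$ be the extension of $M$ along the first map and $N''$ the extension of $N$ along the second. Set
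$$M\boxtimes N=M'\dt_SN''.$$
This complex has homology only in homological degrees $0$ and $1$. Indeed, view $N''=N[[x_1,\dots,x_m]]$ over $Q$ through the first map. Then $\Tor_i^Q(k,N'')\cong\Tor_i^V(k,N)=0$ for $i\geq2$, so the local criterion for flatness shows that $N''$ has flat dimension at most one over $Q$.

Set $z_i=x_i-y_i$. The Koszul complex $K$ on $\uz$ resolves $S/(\uz)=Q$, and hence
$$K\otimes_S(M\boxtimes N)\simeq M\dt_QN.$$
The next lemma is needed only when $V$ is not a field.

\begin{lem}\label{external}
Let $q$ be a prime of $S$, and let $T^i(M,N)$ be the $i$th local cohomology module of $(M\boxtimes N)_q$ at $qS_q$. If $T^0(M,N)=0$, then $T^i(M,N)=0$ for all $i\leq0$.
\end{lem}

\begin{proof}
Short exact sequences in either variable give long exact sequences of the $T^i$, and $T^i=0$ for $i\leq-2$. Let $p$ and $p'$ be the contractions of $q$ along the two maps $Q\to S$.

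Let $M_0$ be the submodule of elements of $M$ killed by a power of $p$, and set $\overline M=M/M_0$. Choose $g\in p$ acting injectively on $\overline M$. Since $T^{-2}(\overline M/g\overline M,N)=0$, the element $g$ acts injectively on the $q$-torsion module $T^{-1}(\overline M,N)$. This module is therefore zero. It follows that $T^{-1}(M_0,N)\cong T^{-1}(M,N)$ and that $T^0(M_0,N)$ embeds in $T^0(M,N)$. So we may assume that a power of $p$ kills $M$ and, in the same way, that a power of $p'$ kills $N$.

Suppose $T^{-1}(M,N)\neq0$. Then $M_p$ and $N_{p'}$ are nonzero of finite length, so their projective dimensions are $\Ht(p)$ and $\Ht(p')$. Let $q_0\subseteq q$ be a prime in the support of $M\boxtimes N$. The contractions of $q_0$ are again $p$ and $p'$, so $(M\boxtimes N)_{q_0}$ has projective dimension $\Ht(p)+\Ht(p')$. Thus
$$-1\leq\depth\big((M\boxtimes N)_{q_0}\big)=\Ht(q_0)-\Ht(p)-\Ht(p').$$
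Equality holds on the left for $q_0=q$, so no smaller prime $q_0$ exists. Hence the homology of $(M\boxtimes N)_q$ has finite length. This gives $T^0(M,N)\cong M'_q\otimes_{S_q}N''_q\neq0$, a contradiction.
\end{proof}

We can now prove the main result of this section. When $\Tor_i^Q(M,N)$ has finite length for all $i\geq-a$, it reduces to the theorem of Serre \cite{Se}, Lichtenbaum \cite{Li} and Hochster \cite{Ho}.

\begin{thm}\label{chi}
Let $M$ and $N$ be $Q$-modules, set $Y=M\dt_QN$, and let $a\leq-1$. Assume $H^i_\fm(Y)$ has finite length for all $i\leq a$. Then
$$\chi^{a}(Y):=\sum_{i\leq a}(-1)^{a-i}\ell(H^i_\fm(Y))\geq0.$$
If equality holds, then $H^i_\fm(Y)=0$ for all $i\leq a$.
\end{thm}

\begin{proof}
Write $(-)^*=\RHom_S(-,S)$. Set $Z=M\boxtimes N$ and $s=d-a$, so that $s\geq d+1$. Consider the truncation triangle
\begin{equation}\label{triangle}
A\to Z^*\to B\to A[1],
\end{equation}
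where $A$ carries the cohomology of $Z^*$ in degrees less than $s$, and $B$ carries the cohomology in degrees at least $s$. We have $K\otimes_SZ^*\simeq\RHom_Q(Y,Q)$, and $H^i(K\otimes_SA)=0$ for $i\geq s$. So local duality over $Q$ gives
\begin{equation}\label{dual}
\ell(H^i(K\otimes_SB))=\ell(H^{d-i}_\fm(Y))<\infty\quad\text{for all }i\geq s.
\end{equation}

Let $q$ be a nonmaximal prime of $S$ containing $\uz$. If $B_q\not\simeq0$, let $u\geq s$ be its top cohomological degree. Then $H^u(K\otimes_SB)_q=H^u(B)_q/\uz H^u(B)_q\neq0$, contrary to \eqref{dual}. Hence $H^i(B)/\uz H^i(B)$ has finite length for all $i$. So does $H^i(K\otimes_SB)$, and additivity of Euler characteristics yields
\begin{equation}\label{add}
\sum_{i}(-1)^{i-s}\ell(H^i(K\otimes_SB))=\sum_{i\geq s}(-1)^{i-s}\chi(\uz;H^i(B)).
\end{equation}

Since $Z$ has homology only in degrees $0$ and $1$, every prime in the support of $H^i(Z^*)$ has height at least $i-1$. For $i>s$ it follows that $\dim(H^i(B))\leq d+m-i+1<m$. Thus the right side of \eqref{add} equals $\chi(\uz;H^s(B))$.

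Let $G$ be a minimal free resolution of $B$, indexed cohomologically, and set $L=\coker(G^{s-1}\to G^s)$. As $B$ has no cohomology below degree $s$, the part of $G$ in degrees at most $s$ is a minimal free resolution of $L$. Therefore $H^{s-u}(K\otimes_SB)\cong\Tor_u^S(Q,L)\cong H_u(\uz;L)$ for all $u\geq1$. Now \eqref{dual} and \eqref{add} give
$$\chi^a(Y)=\chi(\uz;H^s(B))+\chi_1(\uz;L).$$
Both summands are nonnegative, the second by Lemma \ref{Koszul}. This proves the inequality.

Assume $\chi^a(Y)=0$. By \eqref{dual} it is enough to show that $B\simeq0$. Both summands vanish, so $\dim(H^i(B))<m$ for all $i$, and $\depth(L)\geq m$. Hence $\pd_S(L)\leq d$, which means that $G^i=0$ for $i<s-d=-a$. Thus $B^*$ has homology only in homological degrees at least $-a$. Dualizing \eqref{triangle} gives a triangle
$$B^*\to Z\to A^*\to B^*[1].$$

If $a\leq-2$, then the morphism $B^*\to Z$ is zero, because $Z$ has no homology above degree one. So $Z^*\to B$ is zero too. This morphism is surjective on cohomology, and we conclude that $B\simeq0$.

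Finally let $a=-1$, so that $s=d+1$. Suppose $B\not\simeq0$, and let $q$ be a minimal prime of its support. Then $\dim(S/q)<m$, that is, $\Ht(q)\geq d+1$. Since $A$ has no cohomology above degree $d$, we have $\pd_S(A^*)\leq d$, and hence $\depth(A^*_q)\geq1$. The homology of $B^*_q$ has finite length, so in the notation of Lemma \ref{external} we get
$$T^i(M,N)\cong H_{-i}(B^*_q)\quad\text{for all }i\leq0.$$
The right side is zero for $i=0$ and nonzero for some $i<0$. This contradicts Lemma \ref{external}.
\end{proof}

Next we pass to a hypersurface in $Q$. The alternating sum in the proof is modeled on the one used for $\Tor$ in \cite{Li}, \cite{HW} and \cite{Da2}.

Let $f$ be a nonzerodivisor in the maximal ideal of a local ring $A$, and let $M$ and $N$ be modules over $B=A/(f)$. Set $X=M\dt_BN$ and $Y=M\dt_AN$. The complex $M\dt_AB$ has homology $M$ in degrees $0$ and $1$, and no other homology. Tensoring its truncation triangle with $N$ over $B$ gives a triangle $X[1]\to Y\to X\to X[2]$. Hence there is an exact sequence
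\begin{equation}\tag{CR}\label{CR}
\cdots\to H^{i+1}_\fm(X)\to H^i_\fm(Y)\to H^i_\fm(X)\to H^{i+2}_\fm(X)\to H^{i+1}_\fm(Y)\to\cdots.
\end{equation}

\begin{prop}\label{hyp}
Let $P=Q/(f)$, where $f$ is a nonzero nonunit, and let $M$ and $N$ be $P$-modules. Set $X=M\dt_PN$ and $h^i=\ell(H^i_\fm(X))$, and let $j\leq0$. Assume:
\begin{enumerate}
\item $h^j=0$, and $h^i<\infty$ for all $i<j$.
\item $h^i=h^{i+1}$ for all $i\ll0$.
\end{enumerate}
Then $h^i=0$ for all $i\leq j$.
\end{prop}

\begin{proof}
Set $Y=M\dt_QN$ and $g^i=\ell(H^i_\fm(Y))$. By \eqref{CR} and (1), $g^i$ is finite for $i\leq j-1$, and $g^{j-1}\leq h^{j-1}$. As $Y$ is bounded, we can choose $l\leq j-3$ such that $h^l=h^{l+1}$ and $g^i=0$ for all $i\leq l$. Then \eqref{CR} contains the exact sequence
$$0\to H^l_\fm(X)\to H^{l+2}_\fm(X)\to H^{l+1}_\fm(Y)\to\cdots\to H^{j-1}_\fm(X)\to H^{j-2}_\fm(Y)\to H^{j-2}_\fm(X)\to0.$$
Counting lengths, we obtain
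$$(-1)^lh^l+\sum_{i=l+1}^{j-2}(-1)^i(h^{i+1}-g^i+h^i)=0.$$
The terms involving the $h^i$ telescope. Since $h^l=h^{l+1}$, what remains is $\chi^{j-2}(Y)=h^{j-1}$. Therefore
$$\chi^{j-1}(Y)=g^{j-1}-h^{j-1}\leq0.$$
By Theorem \ref{chi}, $g^i=0$ for all $i\leq j-1$. In particular $h^{j-1}=\chi^{j-2}(Y)=0$. Moreover \eqref{CR} now gives $h^i\leq h^{i+2}$ for all $i\leq j-1$. As $h^{j-1}=h^j=0$, the result follows.
\end{proof}

\section{Depth of $M\otimes_RN$ and the vanishing of $\Tor_i^R(M,N)$}\label{Tor}

In this section we prove the results stated in the introduction. We start by noting that the two kinds of hypotheses in Theorem \ref{local} are statements about one complex.

\begin{lem}\label{translate}
Let $M$ and $N$ be modules over a local ring $R$, set $X=M\dt_RN$, and let $u\geq1$. Assume $\Tor_i^R(M,N)$ has finite length for all $i\geq u$. Then $H^{-i}_\fm(X)\cong\Tor_i^R(M,N)$ for all $i\geq u$. If $u=1$, then also $H^i_\fm(X)\cong H^i_\fm(M\otimes_RN)$ for all $i\geq0$.
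\end{lem}

\begin{proof}
Apply local cohomology to the triangle $\tau_{\geq u}X\to X\to\tau_{<u}X\to(\tau_{\geq u}X)[1]$ of homological truncations. The homology of $\tau_{\geq u}X$ has finite length in each degree, so it equals the local cohomology of that complex. On the other hand $H^i_\fm(\tau_{<u}X)=0$ for $i\leq-u$, and $\tau_{<1}X\simeq M\otimes_RN$.
\end{proof}

The next lemma adapts the argument of Murthy \cite{Mu}.

\begin{lem}\label{descent}
Let $R=P/(f_1,\dots,f_r)$, where $P$ is local and $f_1,\dots,f_r$ is a regular sequence. Let $M$ and $N$ be $R$-modules and let $t\geq0$. Assume:
\begin{enumerate}
\item $\Tor_i^R(M,N)$ has finite length for all $i\geq1$ and is zero for $1\leq i\leq t$.
\item $t+\depth(M\otimes_RN)>r$.
\end{enumerate}
Then $H^i_\fm(M\dt_PN)$ is zero for $i=-t$ and has finite length for $i<-t$. If it is zero for all $i\leq-t$, then $M$ and $N$ are $\Tor$-independent over $R$.
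\end{lem}

\begin{proof}
Set $j=-t$. For $0\leq s\leq r$, let $X_s$ be the derived tensor product of $M$ and $N$ over $P/(f_1,\dots,f_s)$. We claim that $H^i_\fm(X_s)$ is zero for $j\leq i\leq j+s$ and has finite length for $i<j$. For $s=r$ this follows from Lemma \ref{translate}. It passes from $s$ to $s-1$ by \eqref{CR}. The case $s=0$ is the first assertion.

Now let $s\geq1$ and suppose $H^i_\fm(X_{s-1})=0$ for all $i\leq j$. By \eqref{CR}, $H^i_\fm(X_s)$ embeds in $H^{i+2}_\fm(X_s)$ for all $i\leq j$. Since $H^j_\fm(X_s)=H^{j+1}_\fm(X_s)=0$, we get $H^i_\fm(X_s)=0$ for all $i\leq j$. By induction this holds for $s=r$, and Lemma \ref{translate} and (1) give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $R$ is complete. Set $c=\codim(R)$. By the Cohen structure theorem, $R=P/(f_1,\dots,f_c)$ for a complete regular local ring $P$ and a regular sequence $f_1,\dots,f_c$. Furthermore $P$, whether ramified or not, has the form $Q/(f)$ with $Q$ as in Section \ref{Euler} and $f\neq0$.

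Suppose $t+\depth(M\otimes_RN)>c$. By Lemma \ref{descent}, condition (1) of Proposition \ref{hyp} holds with $j=-t$. Condition (2) holds because $P$ is regular, so that $h^i=0$ for $i\ll0$. Thus $H^i_\fm(M\dt_PN)=0$ for all $i\leq-t$. Lemma \ref{descent} now shows that $M$ and $N$ are $\Tor$-independent, a contradiction.
\end{proof}

To treat other rings we recall some facts from \cite{AGP}. A \emph{quasi-deformation} of codimension $r$ consists of a flat local map $R\to R'$ and a surjection of local rings $P\to R'$ whose kernel is generated by a regular sequence of length $r$. The module $M$ has \emph{finite complete intersection dimension}, written $\CI_R(M)<\infty$, if $\pd_P(M\otimes_RR')<\infty$ for some quasi-deformation. This property localizes \cite[1.6]{AGP}. The \emph{complexity} $\cx_R(M)$ is the least $r\geq0$ such that the $i$th Betti number of $M$ is $O(i^{r-1})$.

If $\CI_R(M)<\infty$, then the quasi-deformation can be chosen of codimension $\cx_R(M)$ \cite[5.10]{AGP}. Moreover $\cx_R(M)\leq\edim(R)-\depth(R)$, with strict inequality unless $R$ is a complete intersection \cite[5.6]{AGP}.

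\begin{prop}\label{general}
Let $M$ and $N$ be modules over a local ring $R$ that are not $\Tor$-independent, and let $t\geq0$. Assume:
\begin{enumerate}
\item $\CI_R(M)<\infty$.
\item $\Tor_i^R(M,N)$ has finite length for all $i\geq1$ and is zero for $1\leq i\leq t$.
\item $t+\depth(M\otimes_RN)>\cx_R(M)$.
\end{enumerate}
Then $t+\depth(M)+\depth(N)-\depth(R)<\cx_R(M)$.
\end{prop}

\begin{proof}
Set $r=\cx_R(M)$, and choose a quasi-deformation of codimension $r$ with $\pd_P(M\otimes_RR')<\infty$. Localize $R'$ at a minimal prime of $\fm R'$, and $P$ at the preimage of this prime. Then $R'/\fm R'$ is Artinian, so extension to $R'$ preserves depths and finiteness of length. Thus we may assume $R=R'$. The Auslander-Buchsbaum formula gives
$$\depth(M\dt_PN)=\depth(N)-\pd_P(M)=\depth(M)+\depth(N)-\depth(R)-r.$$
By Lemma \ref{descent}, $H^i_\fm(M\dt_PN)\neq0$ for some $i<-t$. So this depth is less than $-t$, as required.
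\end{proof}

We now prove a form of Theorem \ref{main} in which the number of vanishing $\Tor$ modules is adjusted to the singularities of $R$.

\begin{thm}\label{global}
Let $M$ and $N$ be nonzero modules over a Cohen-Macaulay local ring $R$. Set $n=\depth(R)-\depth(M\otimes_RN)$, and let $t\geq\min\{n,1\}$ be an integer. Assume:
\begin{enumerate}
\item $\CI_R(M)<\infty$.
\item $\codim(R_p)<\dim(R_p)+t-n$ whenever $R_p$ is not regular.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq t$.
\item $R$ is a complete intersection, or
$$\depth(M)+\depth(N)\geq\depth(R)+\depth(M\otimes_RN)-2.$$
\end{enumerate}
Then $M$ and $N$ are $\Tor$-independent and satisfy the depth formula.
\end{thm}

\begin{proof}
By \cite[2.5]{ArY}, the depth formula follows from $\Tor$-independence. Suppose $M$ and $N$ are not $\Tor$-independent. Let $p$ be minimal among the primes at which some $\Tor_i^R(M,N)$ with $i\geq1$ is supported, and set $h=\Ht(p)$. Over $R_p$ these $\Tor$ modules have finite length and are not all zero. Since $R$ is Cohen-Macaulay, every nonzero $R$-module $L$ satisfies
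\begin{equation}\label{loc}
\depth(L_p)\geq\depth(L)-\dim(R/p)=h-\big(\depth(R)-\depth(L)\big).
\end{equation}

We claim that
\begin{equation}\label{big}
t+\depth(M_p\otimes_{R_p}N_p)>\codim(R_p).
\end{equation}
By \eqref{loc} the left side is at least $t+h-n$. So the claim follows from (2) if $R_p$ is not regular. If $R_p$ is regular, the claim is clear for $t\geq1$. Otherwise $t=n=0$, and $h\geq1$ because $R_p$ is not a field. This proves \eqref{big}.

By Theorem \ref{local} and \eqref{big}, $R_p$ is not a complete intersection. Hence neither is $R$, and the inequality in (4) holds. Set $r=\cx_{R_p}(M_p)$. Then
$$r\leq\codim(R_p)-1\leq t+h-n-2.$$
Applying \eqref{loc} to $M$ and to $N$, and then using (4), we obtain
\begin{align*}
t+\depth(M_p)+\depth(N_p)-h&\geq t+h+\depth(M)+\depth(N)-2\depth(R)\\
&\geq t+h-n-2\geq r.
\end{align*}
In view of \eqref{big}, this contradicts Proposition \ref{general} over $R_p$.
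\end{proof}

Theorem \ref{main} is the case $t=n$ of Theorem \ref{global}. We deduce the corollary stated after it.

\begin{proof}[Proof of Corollary \ref{MCM}]
The ``if'' part follows from the depth formula \cite[2.5]{HW}. Conversely, assume $M\otimes_RN$ is maximal Cohen-Macaulay. Then condition (3) of Theorem \ref{main} is empty, and the depth formula forces $M$ and $N$ to be maximal Cohen-Macaulay. So we need only check condition (2) of that theorem. In case (1) it is clear.

In case (2) it is a known consequence of the Brian\c{c}on-Skoda theorem, as we now recall. The hypothesis localizes, so it suffices to show $\codim(R)<d$ when $d=\dim(R)\geq1$. Let $J$ be a minimal reduction of $\fm$. Then $\fm^d\subseteq J$ \cite[3.2]{HWa}. The ring $R/J$ is an Artinian complete intersection of embedding dimension $v\geq\codim(R)$. Its socle is generated by the determinant of a $v\times v$ matrix with entries in the maximal ideal \cite[Section 2.3]{BH}. Hence $\fm^v\not\subseteq J$, and $v<d$.
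\end{proof}

Recall that $L$ satisfies \emph{Serre's condition} $(S_u)$ if $\depth(L_p)\geq\min\{u,\Ht(p)\}$ for all primes $p$. For $t=0$, and $M$ free in height at most $c$, the next result is proved in \cite[3.14]{CIPW}, following Dao \cite{Da1}, under the additional assumption that $M$ and $N$ satisfy $(S_c)$. The variant \cite[1.3]{ACS} assumes instead lower bounds for $\depth(M_p)+\depth(N_p)$.

\begin{cor}\label{Serre}
Let $M$ and $N$ be modules over a complete intersection $R$ of codimension $c$, and let $0\leq t\leq c$. Assume:
\begin{enumerate}
\item $M_p$ and $N_p$ are $\Tor$-independent whenever $\Ht(p)\leq c-t$.
\item $M\otimes_RN$ satisfies $(S_{c-t+1})$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq t$.
\end{enumerate}
Then $M$ and $N$ are $\Tor$-independent.
\end{cor}

\begin{proof}
Otherwise choose $p$ as in the proof of Theorem \ref{global}. By (1) and (2), $t+\depth(M_p\otimes_{R_p}N_p)\geq c+1>\codim(R_p)$. This contradicts Theorem \ref{local}.
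\end{proof}

As in \cite{Da1} and \cite{CIPW}, the bounds improve by one when Dao's pairing vanishes. Suppose $\widehat R=Q/(f_1,\dots,f_c)$, where $Q$ is as in Section \ref{Euler}, $c\geq1$, and $f_1,\dots,f_c$ is a regular sequence. If $\Tor_i^R(M,N)$ has finite length for $i\geq u$, this pairing is
$$\eta_c^R(M,N)=\lim_{v\to\infty}\frac1{v^c}\sum_{i=u}^v(-1)^i\ell(\Tor_i^R(M,N)).$$

\begin{prop}\label{eta}
In the situation of Theorem \ref{local}, assume $\widehat R=Q/(f_1,\dots,f_c)$ as above and $\eta_c^R(M,N)=0$. Then $t+\depth(M\otimes_RN)\leq c-1$.
\end{prop}

\begin{proof}
We may assume $R$ is complete. Set $R_s=Q/(f_1,\dots,f_s)$ and $P=R_1$. The triangle preceding \eqref{CR} shows that $\Tor_i^{R_s}(M,N)$ has finite length for $i\gg0$. By \cite[4.1(3) and 4.3(3)]{Da1} (see also the proof of \cite[3.9]{CIPW}), we have $\eta_{s-1}^{R_{s-1}}(M,N)=2s\cdot\eta_s^{R_s}(M,N)$ for $2\leq s\leq c$. Hence $\eta_1^P(M,N)=0$.

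Over the hypersurface $P$ the modules $\Tor_i^P(M,N)$ are eventually periodic of period two. So the vanishing of $\eta_1^P(M,N)$ means that their lengths are eventually constant. By Lemma \ref{translate}, this is condition (2) of Proposition \ref{hyp}. If $t+\depth(M\otimes_RN)>c-1$, then Lemma \ref{descent}, with $r=c-1$, and Proposition \ref{hyp} show that $M$ and $N$ are $\Tor$-independent, a contradiction.
\end{proof}

\begin{cor}\label{char0}
Let $R$ be a complete intersection of codimension $c\geq2$, essentially of finite type over a field of characteristic zero, and let $M$ and $N$ be nonzero $R$-modules. Assume:
\begin{enumerate}
\item $R_p$ is regular whenever $\Ht(p)\leq c-1$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq\depth(R)-\depth(M\otimes_RN)$.
\end{enumerate}
Then $M$ and $N$ are $\Tor$-independent and satisfy the depth formula.
\end{cor}

\begin{proof}
Suppose $M$ and $N$ are not $\Tor$-independent, and take $n$ and $p$ as in Theorem \ref{global} and its proof. Theorem \ref{local} and \eqref{loc} give
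$$\Ht(p)\leq n+\depth(M_p\otimes_{R_p}N_p)\leq\codim(R_p)\leq c.$$
If $R_p$ were regular, it would be a field, which is impossible. So $\Ht(p)\geq c$ by (1), and equality holds throughout. Thus $R_p$ is an isolated singularity of codimension $c$.

Adjoin to the ground field a lift of a transcendence basis of the residue field of $R_p$. Then $R_p$ is the localization, at a maximal ideal, of a quotient $A$ of a smooth algebra by a regular sequence of length $c$. After inverting one element, this maximal ideal is the only singular point of $A$. Walker \cite[1.2]{Wa} proved that, in characteristic zero and for $c\geq2$, the pairing $\eta_c$ vanishes on all pairs of modules over such a ring $A$. So $\eta_c^{R_p}(M_p,N_p)=0$. Proposition \ref{eta} now gives $n+\depth(M_p\otimes_{R_p}N_p)\leq c-1$, a contradiction.
\end{proof}

We finish by showing that Theorem \ref{local} and condition (2) of Theorem \ref{main} are sharp. The construction is a familiar one; compare \cite{BJ} and \cite[2.9]{CS}.

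\begin{eg}\label{sharp}
Let $c\geq1$ and $0\leq t\leq c$. Set
$$R=k[[x_1,\dots,x_c,y_1,\dots,y_c]]/(x_1y_1,\dots,x_cy_c).$$
Then $\dim(R)=\codim(R)=c$. If a prime $p$ contains both $x_i$ and $y_i$ for exactly $u$ values of $i$, then $\codim(R_p)\leq u\leq\dim(R_p)$.

The modules $L=R/(x_1,\dots,x_c)$ and $N=R/(y_1,\dots,y_c)$ are maximal Cohen-Macaulay, and $\Hom_R(L,R)\cong y_1\cdots y_cR\cong L$. Splice a minimal free resolution of $L$ with its dual. This gives an exact complex $F$ of free modules in which $F_0\to F_{-1}$ is multiplication by $y_1\cdots y_c$ on $R$. This element kills $N$, so for $i\geq0$ we have
$$H_i(F\otimes_RN)=\Tor_i^R(L,N)\quad\text{and}\quad H_{-1-i}(F\otimes_RN)=\Ext^i_R(L,N).$$
All of these modules have finite length, and $H_0(F\otimes_RN)=k$. Since $x_1,\dots,x_c$ is $N$-regular, $H_i(F\otimes_RN)=0$ for $-c\leq i\leq-1$.

Let $M=\coker(F_{-t}\to F_{-t-1})$. Then $\Tor_i^R(M,N)=H_{i-t-1}(F\otimes_RN)$ for $i\geq1$. This is zero for $1\leq i\leq t$ and nonzero for $i=t+1$. If $t<c$, the exact sequence
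$$0\to M\otimes_RN\to F_{-t-2}\otimes_RN\to\cdots\to F_{-c-1}\otimes_RN$$
shows that $\depth(M\otimes_RN)\geq c-t$; for $t=c$ this is trivial. So equality holds in Theorem \ref{local}. In particular $t=\depth(R)-\depth(M\otimes_RN)$. Thus all the hypotheses of Theorem \ref{main} hold, with $\leq$ in place of $<$ in (2), but $M$ and $N$ are not $\Tor$-independent.
\end{eg}

\begin{rmk}
Condition (4) of Theorem \ref{main} could be omitted if Theorem \ref{local} held for modules of finite complete intersection dimension over every Cohen-Macaulay ring. We do not know whether it does. The stronger statement with $\cx_R(M)$ in place of $\codim(R)$ is false for general local rings. Indeed, Heitmann \cite{He} constructed a module $M$ of projective dimension two and a module $N$ of finite length with $\Tor_1^R(M,N)=0\neq\Tor_2^R(M,N)$.
\end{rmk}

\end{document}
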